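\documentclass[11pt,a4paper]{article}

\usepackage[left=1.1in, right=1.1in, top=1.0in, bottom=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Tbar}{\overline{T}}
\newcommand{\Tscr}{\mathscr{T}}
\newcommand{\alphabar}{\overline{\alpha}}

\title{An Elementary Proof of the Calculus of\\
$\alpha$-Firmly Nonexpansive Operators on Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\"erd\"ellima, Lauster and Luke developed a calculus for operators on
$p$-uniformly convex spaces, according to which $\alpha$-firm
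nonexpansiveness at common fixed points passes to compositions and convex
combinations. We give a short proof that starts from the definitions and
relies on no other result. For convex combinations, Jensen's inequality for
$p$-barycenters is replaced by a maximum principle, applied to a single
convex function. For compositions, one chain of inequalities treats any
number of operators, identifies the fixed points and improves the constant.
Completeness of the space is not required.
\end{abstract}

{\small\noindent{\bfseries 2010 Mathematics Subject Classification:}
Primary 47H09, 47H10; Secondary 53C22, 53C23.}

\section{Introduction}
The subject of this note is the main result of B\"erd\"ellima, Lauster and
Luke \cite{BLL}, their calculus of quasi $\alpha$-firmly nonexpansive
operators on $p$-uniformly convex spaces. It has two rules, one for
compositions \cite[Theorem 11, Corollary 13]{BLL} and one for convex
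combinations \cite[Theorems 20 and 21]{BLL}. These rules make the convergence
theory of that paper, which we do not revisit, applicable to splitting
algorithms. They build on work of Ariza-Ruiz, L\'opez-Acedo and Nicolae
\cite{ALN} and of B\"erd\"ellima \cite{Ber}.

The harder rule is the one for convex combinations. In CAT(0) spaces it
follows quickly from the variance inequality \cite[Theorem 2]{Ber}, but that
argument loses a factor $c/2$ when the convexity constant $c$ is less than
$2$. The general proof in \cite{BLL}, like its later extension by Lauster and
Luke \cite[Theorem 11]{LL}, transfers the problem to $p$-barycenters on the
real line by two applications of Kuwae's Jensen inequality
\cite[Theorem 4.1]{Kuwae}. This is a delicate tool. Kell \cite{Kell} has
remarked that its proof appears to need a stronger hypothesis than symmetric
perpendicularity, and we show that the form of it used in \cite{BLL} fails in
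the Euclidean plane when $p=4$.

Our observation is that no averaging inequality is needed. Firmness of $T$ at
a fixed point $y$ says that $Tx$ lies in a set
\[
\{z \mid d(z,y)^p+\tau\, d(z,x)^p\leq d(x,y)^p\}\qquad(\tau>0).
\]
This set is closed and convex, and a barycenter of points of such a set stays
in it, because projecting onto the set does not increase the distance to any
of the points. The projection argument is classical, see Sturm
\cite[Proposition 6.1]{Sturm} for Hadamard spaces. The property of
projections behind it is due, in the present setting, to Kuwae
\cite[Lemma 2.10]{Kuwae} (see also \cite{Kell}). We prove both facts below.
By projecting only onto segments we also avoid completeness.

For compositions we use the triangle inequality, as B\"erd\"ellima does for
two operators on a CAT(0) space \cite[Theorem 1]{Ber}, and a telescoping sum
familiar from the theory of strongly quasi-nonexpansive operators \cite{Ceg}.
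The separate lemmas on fixed point sets and transport discrepancies
\cite[Lemmas 9 and 10]{BLL} are then unnecessary, and the resulting constant
is independent of $c$.

Section \ref{s:notation} collects the definitions. The calculus is proved in
Section \ref{s:calculus}, with Theorem \ref{t:comp} and Corollary
\ref{t:constants} covering compositions and Theorem \ref{t:cvx} covering
convex combinations. The examples in Section \ref{s:examples} concern the
hypotheses and Jensen's inequality, and play no part in the proofs.

\section{Notation and Foundations}\label{s:notation}
Let $p\in(1,\infty)$ and $c>0$. In what follows $(G,d)$ is
{\em $p$-uniformly convex with constant $c$} \cite{NS}. This means that it is
a geodesic space in which, for all $u,v,z\in G$ and $t\in[0,1]$,
\begin{equation}\label{e:ucvx}
d(z,(1-t)u\oplus tv)^p\leq(1-t)d(z,u)^p+t\,d(z,v)^p-\tfrac c2t(1-t)d(u,v)^p.
\end{equation}
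Here $(1-t)u\oplus tv$ is the point of the geodesic segment $[u,v]$ at
distance $t\,d(u,v)$ from $u$. Convexity of sets and functions refers to
these segments. In particular, $d(\cdot,z)^p$ is convex.

Given points $x_1,\dots,x_n\in G$ and weights $\omega_i\geq0$ with sum $1$, a
{\em $p$-barycenter} is a minimizer of
\begin{equation}\label{e:f}
f(z):=\sum_{i=1}^n\omega_i\,d(z,x_i)^p.
\end{equation}
Taking $t=1/2$ and $z=x_i$ in \eqref{e:ucvx} and summing with the weights
$\omega_i$ gives, for every convex $C\subset G$,
\begin{equation}\label{e:mid}
\tfrac c4\,d(u,v)^p\leq f(u)+f(v)-2\inf_Cf\qquad\forall u,v\in C.
\end{equation}
With $C=G$ this shows that minimizing sequences of $f$ are Cauchy. So the
$p$-barycenter is unique, and it exists if $G$ is complete.

For geodesics $\gamma,\eta$ through a point $q$, write $\gamma\perp_q\eta$ if
$d(w,q)\leq d(w,z)$ for all $w\in\gamma$ and $z\in\eta$. The space is
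{\em symmetric perpendicular} if $\gamma\perp_q\eta$ always implies
$\eta\perp_q\gamma$.

\subsection{$\alpha$-Firmly Nonexpansive Operators at Fixed Points}
For $D\subset G$ and $T:D\to G$ let $\Fix T:=\{x\in D\mid Tx=x\}$. Operators
given on all of $G$ are restricted to $D$, since \cite[Definition 1]{BLL}
involves only points of $D$. The calculus uses that definition only at fixed
points $y$, where its transport discrepancy $\psi_T^{(p,c)}(x,y)$ equals
$\frac c2d(Tx,x)^p$. It then reads as follows.

\begin{mydef}
An operator $T:D\to G$ is pointwise $\alpha$-firmly nonexpansive at
$y\in\Fix T$ on $D$, with constant $\alpha\in(0,1)$, if
\begin{equation}\label{e:firm}
d(Tx,y)^p+\tfrac c2\tfrac{1-\alpha}{\alpha}\,d(Tx,x)^p\leq d(x,y)^p
\qquad\forall x\in D.
\end{equation}
We abbreviate this to ``$T$ is $\alpha$-firm at $y$''. If
$\Fix T\neq\emptyset$ and \eqref{e:firm} holds for every $y\in\Fix T$, then
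$T$ is quasi $\alpha$-firmly nonexpansive on $D$ with constant $\alpha$.
\end{mydef}

Inequality \eqref{e:firm} remains true when $\alpha$ is increased.

\section{Calculus of $\alpha$-Firmly Nonexpansive Operators}\label{s:calculus}

\subsection{Compositions of $\alpha$-Firmly Nonexpansive Operators}

\begin{thm}[compositions]\label{t:comp}
For $j=1,\dots,m$ let $T_j:D_j\to G$, where $D_1\subset G$ and
$D_{j+1}:=T_j(D_j)$. Suppose that $S:=\bigcap_j\Fix T_j$ is nonempty and that
each $T_j$ is $\alpha_j$-firm at every $y\in S$. Then
$\Tbar:=T_m\circ\cdots\circ T_1$ has $\Fix\Tbar=S$ and is quasi
$\alpha$-firmly nonexpansive on $D_1$, with the constant $\alpha$ given by
\[
\frac{\alpha}{1-\alpha}=(r_1+\dots+r_m)^{p-1},\qquad
r_j:=\Big(\frac{\alpha_j}{1-\alpha_j}\Big)^{1/(p-1)}.
\]
\end{thm}
\begin{proof}
Let $y\in S$ and $x_0\in D_1$. Put $x_j:=T_jx_{j-1}$, $d_j:=d(x_{j-1},x_j)$
and $r:=\sum_jr_j$. We add the inequalities \eqref{e:firm} for $T_j$ at
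$x_{j-1}$, then use convexity of $t\mapsto t^p$ and the triangle inequality:
\[
d(x_0,y)^p-d(x_m,y)^p
\geq\frac c2\sum_{j=1}^m r_j\Big(\frac{d_j}{r_j}\Big)^p
\geq\frac c2\,r\Big(\frac{\sum_jd_j}{r}\Big)^p
\geq\frac c2\,r^{1-p}d(x_0,x_m)^p.
\]
This is \eqref{e:firm} for $\Tbar$. If $\Tbar x_0=x_0$, the left side is
zero, so all $d_j$ vanish and $x_0\in S$. Conversely, $\Tbar$ fixes every
point of $S$.
\end{proof}

The constants of \cite[Theorem 11, Corollary 13]{BLL}, written in terms of
$\alpha/(1-\alpha)$, are given by $\alphabar_1:=\alpha_1$ and
\begin{equation}\label{e:BLL}
\frac{\alphabar_j}{1-\alphabar_j}
=\frac2c\Big(\frac{\alphabar_{j-1}}{1-\alphabar_{j-1}}
+\frac{\alpha_j}{1-\alpha_j}\Big)\qquad(j\geq2).
\end{equation}

\begin{corollary}\label{t:constants}
Theorem \ref{t:comp} also holds with $\alphabar_m$ in place of $\alpha$.
\end{corollary}
\begin{proof}
We may assume that $G$ contains points $u\neq v$. With $z=(1-t)u\oplus tv$
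and $0<t<1$, inequality \eqref{e:ucvx} becomes
$c/2\leq t^{p-1}+(1-t)^{p-1}$. Equivalently,
$(a+b)^{p-1}\leq\frac2c(a^{p-1}+b^{p-1})$ for all $a,b>0$. Applying this to
the partial sums of the $r_j$ and comparing with \eqref{e:BLL} gives
$\alpha\leq\alphabar_m$.
\end{proof}

\begin{remark}
For $p=2$ and any $c$, Theorem \ref{t:comp} gives
$\frac{\alpha}{1-\alpha}=\sum_j\frac{\alpha_j}{1-\alpha_j}$, the constant
known from Hilbert spaces \cite{Ceg,CY}. It is strictly smaller than
$\alphabar_m$ when $c<2$ and $m\geq2$.
\end{remark}

\subsection{Convex Combinations of $\alpha$-Firmly Nonexpansive Operators}

\begin{lemma}[maximum principle for barycenters]\label{t:max}
Let $G$ be symmetric perpendicular, let $b$ be a $p$-barycenter of
$x_1,\dots,x_n$, and let $\varphi:G\to\Rbb$ be continuous and convex. Then
$\varphi(b)\leq\max_i\varphi(x_i)$.
\end{lemma}
\begin{proof}
The set $C:=\{z\mid\varphi(z)\leq\max_i\varphi(x_i)\}$ is closed and convex,
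and it contains every $x_i$. Choose $z_k\in C$ with $d(b,z_k)\to d(b,C)$. It
suffices to show that $z_k\to b$.

Fix $i$, and let $q_k$ be a point nearest to $b$ on the compact segment
$[z_k,x_i]\subset C$. For $w\in[q_k,b]$ and $z\in[q_k,x_i]$,
\[
d(w,q_k)=d(b,q_k)-d(b,w)\leq d(b,z)-d(b,w)\leq d(w,z).
\]
Thus $[q_k,b]\perp_{q_k}[q_k,x_i]$, and symmetry gives
$d(x_i,q_k)\leq d(x_i,b)$. Moreover, \eqref{e:mid} for the function
$d(\cdot,b)^p$ on $C$ yields
\[
\tfrac c4\,d(z_k,q_k)^p\leq2d(b,z_k)^p-2d(b,C)^p\to0.
\]
Hence $\limsup_kd(x_i,z_k)\leq d(x_i,b)$ for every $i$. Since $b$ minimizes
the function $f$ of \eqref{e:f}, it follows that $f(z_k)\to f(b)$. Now
\eqref{e:mid} on $G$ gives $\frac c4d(z_k,b)^p\leq f(z_k)-f(b)\to0$.
\end{proof}

The convex combination of $T_1,\dots,T_n:D\to G$, with weights
$\omega_i\in[0,1]$ of sum $1$, is
\[
\Tscr x:=\argmin_{z\in G}\sum_{i=1}^n\omega_i\,d(z,T_ix)^p\qquad(x\in D).
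\]
As in \cite[Theorem 21]{BLL}, speaking of $\Tscr$ presupposes that these
minimizers exist. This is automatic when $G$ is complete.

\begin{thm}[convex combinations]\label{t:cvx}
Let $G$ be symmetric perpendicular. Suppose that $S:=\bigcap_i\Fix T_i$ is
nonempty and that each $T_i$ is $\alpha_i$-firm at every $y\in S$. Put
$\alpha:=\max_i\alpha_i$. Then
\begin{enumerate}
\item[(i)] $\Tscr$ is $\alpha$-firm at every $y\in S$;
\item[(ii)] $\Fix\Tscr=\bigcap_{i:\,\omega_i>0}\Fix T_i$.
\end{enumerate}
In particular, for positive weights $\Fix\Tscr=S$, and $\Tscr$ is quasi
$\alpha$-firmly nonexpansive on $D$ with constant $\max_i\alpha_i$.
\end{thm}
\begin{proof}
A point fixed by all $T_i$ of positive weight is clearly fixed by $\Tscr$.
Let $y\in S$ and $x\in D$.

(i). The function
$\varphi(z):=d(z,y)^p+\frac c2\frac{1-\alpha}{\alpha}d(z,x)^p$ is continuous
and convex. By Lemma \ref{t:max} and \eqref{e:firm},
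\[
\varphi(\Tscr x)\leq\max_i\varphi(T_ix)\leq d(x,y)^p,
\]
which is the assertion.

(ii). Suppose that $\Tscr x=x$ but
$I:=\{i\mid\omega_i>0,\ T_ix\neq x\}$ is nonempty. Let
$g(z):=\sum_{i\in I}\omega_id(z,T_ix)^p$. For $z\in G$ and $t\in(0,1)$,
comparing the minimizer $x=\Tscr x$ with $z_t:=(1-t)x\oplus tz$ gives
\[
g(x)\leq g(z_t)+d(z_t,x)^p\leq(1-t)g(x)+t\,g(z)+t^pd(z,x)^p.
\]
Therefore $g(x)\leq g(z)+t^{p-1}d(z,x)^p$, and letting $t\to0$ shows that $x$
minimizes $g$. So $x$ is a $p$-barycenter of the points $T_ix$, $i\in I$, with
rescaled weights. Lemma \ref{t:max} and \eqref{e:firm} now give the
contradiction
\[
d(x,y)^p\leq\max_{i\in I}d(T_ix,y)^p<d(x,y)^p.\qedhere
\]
\end{proof}

\begin{remark}
The fact that the operators fixing $x$ contribute only a term of order $t^p$
is also used in the proof of \cite[Theorem 20]{BLL}. The proof of (i) is
unchanged if the right side of \eqref{e:firm} is multiplied by $1+\epsilon$,
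so it applies as well to finite families of the almost $\alpha$-firmly
nonexpansive operators of \cite{LL}.
\end{remark}

\section{Examples}\label{s:examples}

\subsection{Two Implicit Hypotheses}
We have spelled out two hypotheses that are left implicit in \cite{BLL}.
Neither can be omitted, even for $G=D=\Rbb$, $p=c=2$ and $\alpha_i=1/2$.

The first is the common fixed point in \cite[Corollary 13]{BLL}, which is
assumed in the theorem from which that corollary is deduced. Let $T_1x=x/2$,
and let $T_2$ send $1$ to $2$ and every other point to $3$. These operators
are $\frac12$-firm at their only fixed points, $0$ and $3$ respectively. The
composition $T_2\circ T_1$ fixes $2$ and sends $5/2$ to $3$, so it violates
\eqref{e:firm} at $y=2$ for every $\alpha$.

The second is positivity of the weights when passing from $S$ to $\Fix\Tscr$
in \cite[Theorems 20 and 21]{BLL}. Let $T_1$ fix $1$ and send every other
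point to $0$, and let $T_2=0$. Both are $\frac12$-firm at their only common
fixed point $0$. The weights $(1,0)$ give $\Tscr=T_1$, which violates
\eqref{e:firm} at $y=1$, $x=1/2$.

\subsection{Jensen's Inequality for $p$-Barycenters}
The proof of \cite[Theorem 21]{BLL} rests on the estimate
\begin{equation}\label{e:Jensen}
\varphi(b)\leq\argmin_{t\in\Rbb}h(t),\qquad
h(t):=\sum_i\omega_i|t-\varphi(x_i)|^p,
\end{equation}
where $b$ is the $p$-barycenter of the $x_i$ and $\varphi=d(\cdot,y)^p$.
Unlike Lemma \ref{t:max}, this can fail. The Euclidean plane is symmetric
perpendicular and $p$-uniformly convex for every $p\geq2$ \cite{Kuwae}. Take
$p=4$ and the points $(1,0)$, $(-1,1)$, $(-1,-1)$, with weights
$\frac23,\frac16,\frac16$. Then $\sum_i\omega_i\|x_i\|^2x_i=0$, so $b=0$. For
$y=(20,0)$ we have $\varphi(b)=160000$, $\varphi(x_1)=130321$ and
$\varphi(x_2)=\varphi(x_3)=195364$. Hence
\[
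h'(\varphi(b))=\tfrac43\big(2\cdot29679^3-35364^3\big)>0,
\]
because $35364<1.2\cdot29679$ and $1.2^3<2$. The minimizer of the convex
function $h$ is therefore smaller than $\varphi(b)$, contrary to
\eqref{e:Jensen}. By Theorem \ref{t:cvx}, the rule for convex combinations is
not affected.

\section{Open Problems}
Symmetric perpendicularity was used just once, to obtain
$d(x_i,q_k)\leq d(x_i,b)$ in Lemma \ref{t:max}. The calculus needs that lemma
only for the functions $d(\cdot,y)^p+\tau\,d(\cdot,x)^p$ with $\tau\geq0$. We
do not know which $p$-uniformly convex spaces satisfy the maximum principle
for this smaller class. Theorem \ref{t:cvx} holds, with the same proof, in
all of them.

\begin{thebibliography}{10}

\bibitem{ALN}
D.~Ariza-Ruiz, G.~L\'opez-Acedo, and A.~Nicolae.
\newblock The asymptotic behavior of the composition of firmly nonexpansive
mappings.
\newblock {\em J. Optim. Theory Appl.}, 167:409--429, 2015.

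\bibitem{Ber}
A.~B\"erd\"ellima.
\newblock On a notion of averaged operators in CAT(0) spaces.
\newblock arXiv:2010.05726, 2020.

\bibitem{BLL}
A.~B\"erd\"ellima, F.~Lauster, and D.~R. Luke.
\newblock $\alpha$-Firmly nonexpansive operators on metric spaces.
\newblock {\em J. Fixed Point Theory Appl.}, 24, 2022.
\newblock Statements and numbering are cited from arXiv:2104.11302.

\bibitem{Ceg}
A.~Cegielski.
\newblock {\em Iterative Methods for Fixed Point Problems in Hilbert Spaces}.
\newblock Springer, Heidelberg, 2012.

\bibitem{CY}
P.~L. Combettes and I.~Yamada.
\newblock Compositions and convex combinations of averaged nonexpansive
operators.
\newblock {\em J. Math. Anal. Appl.}, 425:55--70, 2015.

\bibitem{Kell}
M.~Kell.
\newblock Symmetric orthogonality and non-expansive projections in metric
spaces.
\newblock arXiv:1604.01993, 2016.

\bibitem{Kuwae}
K.~Kuwae.
\newblock Jensen's inequality on convex spaces.
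\newblock {\em Calc. Var. Partial Differ. Equ.}, 49(3-4):1359--1378, 2014.

\bibitem{LL}
F.~Lauster and D.~R. Luke.
\newblock Convergence of proximal splitting algorithms in CAT($\kappa$) spaces
and beyond.
\newblock {\em Fixed Point Theory Algorithms Sci. Eng.}, 2021.
\newblock Numbering is cited from arXiv:2105.05691.

\bibitem{NS}
A.~Naor and L.~Silberman.
\newblock Poincar\'e inequalities, embeddings, and wild groups.
\newblock {\em Compos. Math.}, 147(5):1546--1572, 2011.

\bibitem{Sturm}
K.-T. Sturm.
\newblock Probability measures on metric spaces of nonpositive curvature.
\newblock In {\em Heat Kernels and Analysis on Manifolds, Graphs, and Metric
Spaces}, pages 357--390. American Mathematical Society, Providence, RI, 2003.

\end{thebibliography}

\end{document}
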